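\documentclass[aps, prx, twocolumn, amssymb, longbibliography]{revtex4-2}

\usepackage{mathtools}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\HZ}{H_{\textrm{ZF}}}

\begin{document}

\title{Classification of the Floquet Drives that Preserve Clock Transitions in Magnetic Molecules}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine which time-periodic magnetic fields can tune the levels of an integer-spin magnetic molecule without destroying its zero-field clock transitions. Cupo \textit{et al.} found numerically that a monochromatic, linearly polarized field does so for $S=1$. We prove that the deciding property is reversibility: $\vec B(t_0+t)=-\vec B(t_0-t)$ for some instant $t_0$. Under a reversible drive, every nondegenerate quasienergy is exactly stationary in all three components of the static field, at any amplitude and frequency. Our main result is the converse. If a real-analytic drive is not reversible, then for every integer $S\geq1$ and almost every molecule, no level and no transition frequency is stationary. For arbitrary bounded waveforms the same holds at all sufficiently large $S$. Linear polarization is therefore neither necessary nor sufficient. We also find the range of $S=1$ spectra that reversible drives can produce, and explain why a static field cannot restore the stability lost under weak circular driving.
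\end{abstract}

\maketitle


\section{Introduction}
\label{sec:intro}

A molecular spin qubit is much more coherent at a clock transition, where its frequency has no first-order dependence on the magnetic field \cite{shiddiq}. Integer-spin molecules with nondegenerate levels have such transitions at zero field. Their frequencies, however, are set by synthesis, and a static field that shifts them also removes the protection.

Periodic driving offers a way around this conflict. It has been used to create synthetic clock transitions in atoms and defects \cite{trypogeorgos,miao} and dynamical sweet spots in superconducting circuits \cite{huang}, with drive parameters matched to the particular system. Cupo \textit{et al.} \cite{cupo} found an effect that needs no matching. In simulations of an $S=1$ molecule, a monochromatic, linearly polarized field moved the three levels while leaving each one stationary in the static field. Circular polarization did not. They accounted for this at second order in a high-frequency expansion and suggested multi-harmonic waveforms as a next step. This raises a basic question: which waveforms preserve the clock transitions?

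Part of the answer is suggested by the theory of ratchets. Space-time symmetries of a drive forbid directed currents \cite{flach2000,denisov2014} and static magnetizations \cite{flach2001}, and time reversal forces the mean velocity of nondegenerate Floquet states to vanish \cite{denisov2007}. These arguments give sufficient conditions. The converse is usually assumed, and it can be false: some models have hidden symmetries that suppress the response for additional waveforms \cite{reimann,cubero}. Hidden symmetries occur even in the driven two-level system \cite{kohler}. A low-order expansion cannot settle the matter, because the asymmetry of a waveform can first appear at arbitrarily high order in its amplitude.

In this paper we prove a condition that is both necessary and sufficient. A real-analytic drive preserves the clock transitions of a generic integer-spin molecule exactly when it is an odd function of time about some instant. Sufficiency is the time-reversal argument of Refs.~\cite{flach2000,denisov2007} applied to a spin. It turns the numerical finding of Ref.~\cite{cupo} into an exact statement for all integer spins and a much larger class of drives. Necessity is our main contribution and, to our knowledge, is new. Its proof recovers the symmetry of the waveform from the trace of the one-period propagator, with no rotating-wave, weak-drive, or high-frequency approximation.

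The paper is organized as follows. Section~\ref{sec:theory} defines the spin model (\ref{sec:theory}A) and the drive (\ref{sec:theory}B), and reduces stability to a statement about a trace (\ref{sec:theory}C). Section~\ref{sec:results} states the classification and proves sufficiency (\ref{sec:results}A) and necessity (\ref{sec:results}B). It then gives the size of the effect for two weak irreversible drives (\ref{sec:results}C) and the accessible range of spectra (\ref{sec:results}D). Section~\ref{sec:conc} lists what remains open. The longer proofs are in the Appendices.


\section{Theory of Periodically Driven Integer Spins}
\label{sec:theory}

\subsection{Spin Hamiltonian}

Let $S\geq1$ be an integer. We set $\hbar=1$ and absorb the Bohr magneton into the $g$-tensor $\tilde g$, a real $3\times3$ matrix. The undriven Hamiltonian is
\begin{equation}
H_{\textrm{static}}=\HZ+\vec B_s^{\,T}\tilde g\,\vec s .
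\end{equation}
Time reversal is the antiunitary operator with $\Theta|m\rangle=(-1)^m|{-m}\rangle$. It satisfies $\Theta^2=1$ and $\Theta\vec s\,\Theta^{-1}=-\vec s$. The zero-field term is any Hermitian operator that commutes with $\Theta$, that is,
\begin{equation}
(\HZ)_{m,m'}=(-1)^{m+m'}(\HZ)_{-m',-m}.
\label{even}
\end{equation}
For $S=1$ this is $\vec s^{\,T}\tilde D\vec s$, with splitting parameters $D$ and $E$ and arbitrarily oriented principal axes. For larger $S$ it includes all crystal-field terms of even rank.

By a \textit{molecule} we mean a pair $p=(\HZ,\tilde g)$. A property holds for a \textit{generic} molecule if it holds on an open set of pairs whose complement has Lebesgue measure zero.

\subsection{Floquet Drives and Reversibility}

A \textit{drive} is a bounded measurable field $\vec B(t)$ of period $T=2\pi/\Omega$, with Fourier series $\sum_k\vec B^{(k)}e^{-ik\Omega t}$. Any intended static bias is included in $\vec B^{(0)}$, so the operating point is always $\vec B_s=0$. With $\vec h=\tilde g^T\vec B_s$, the Hamiltonian is
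\begin{equation}
H(t;\vec h)=\HZ+\big[\tilde g^T\vec B(t)+\vec h\big]\cdot\vec s .
\label{ham}
\end{equation}
The one-period propagator $U_F$ has eigenvalues $z_n=e^{-i\epsilon_nT}$, which define the quasienergies $\epsilon_n$ modulo $\Omega$ \cite{shirley}. They do not depend on where the period starts.

We call a drive \textit{reversible} if there is a $t_0$ such that
\begin{equation}
\vec B(t_0+t)=-\vec B(t_0-t)
\label{rev}
\end{equation}
for almost all $t$. Equivalently, every vector $\vec B^{(k)}e^{-ik\Omega t_0}$ is purely imaginary. We use the same word for scalar waveforms. Table~\ref{tab} gives examples.

\subsection{A Trace Criterion for Static Magnetic Field Stability}

Following Ref.~\cite{cupo}, a nondegenerate level has static magnetic field stability (SMFS) if $\partial\epsilon_n/\partial\vec B_s=0$. We also consider the weaker requirement of a \textit{stationary gap}, $\partial(\epsilon_n-\epsilon_{n'})/\partial\vec B_s=0$ with $n\neq n'$. A generic $\tilde g$ is invertible, so we may differentiate with respect to $\vec h$ instead.

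For a fixed drive, define
\begin{equation}
\vec G_S(p)=\left.\frac{\partial\Tr U_F}{\partial\vec h}\right|_{\vec h=0}.
\end{equation}
The Dyson series converges for all complex parameters, so $\vec G_S$ is an entire function of $p$. Here a complex $\HZ$ is any complex matrix obeying Eq.~\eqref{even}. This single function controls all levels and gaps.

\begin{lemma}
\label{lem:trace}
For any drive, a generic molecule has nondegenerate quasienergies. If $\vec G_S$ is not identically zero, a generic molecule has no level with SMFS and no stationary gap.
\end{lemma}

The proof is in Appendix~\ref{app:trace}.

\begin{table}[b]
\caption{\label{tab}Examples of drives, with $\theta=\Omega t$ and $a\neq0$.}
\begin{tabular}{lc}
\toprule
Waveform & Reversible \\
\midrule
$\hat n\cos\theta$ & yes \\
$\hat x\sin\theta+\hat y\sin2\theta+\hat z\sin3\theta$ & yes \\
$\hat n[\cos\theta+a\cos(2\theta+\varphi)]$ & iff $\cos\varphi=0$ \\
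$\hat n[\cos\theta+a\cos(3\theta+\varphi)]$ & iff $\sin\varphi=0$ \\
$\hat x\cos\theta+a\hat y\sin\theta$ & no \\
\bottomrule
\end{tabular}
\end{table}


\section{Results and Analysis}
\label{sec:results}

Our main result is the following alternative.

\begin{theorem}
\label{thm:main}
Fix a drive of any amplitude and frequency.

(a) If it is reversible, then for every integer $S$ and every molecule, each level that is nondegenerate at $\vec B_s=0$ is an even function of $\vec B_s$ near that point. In particular, it has SMFS.

(b) If it is real-analytic and not reversible, then for every integer $S\geq1$ a generic molecule has no level with SMFS and no stationary gap.

(c) If it is any drive that is not reversible, the conclusion of (b) holds for all sufficiently large integers $S$.
\end{theorem}

Every drive with finitely many harmonics is real-analytic, so parts (a) and (b) classify all band-limited controls. A drive of this kind either protects every nondegenerate level of every molecule or protects nothing in almost all of them.

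\subsection{Reversible Drives Preserve Clock Transitions}

Place the time origin at $t_0$. Equations~\eqref{ham} and~\eqref{rev} give
\begin{equation}
\Theta H(-t;\vec h)\Theta^{-1}=H(t;-\vec h).
\end{equation}
If $\psi(t)$ solves the Schr\"odinger equation at $\vec h$, then $\Theta\psi(-t)$ solves it at $-\vec h$. Since $U(-T,0)=U(T,0)^{-1}$, it follows that
\begin{equation}
\Theta\,U_F(\vec h)\,\Theta^{-1}=U_F(-\vec h)^{-1}.
\label{UTheta}
\end{equation}
The left side has eigenvalues $z_n(\vec h)^*=z_n(\vec h)^{-1}$, so the spectra at $\pm\vec h$ coincide. A simple eigenvalue is isolated and analytic near $\vec h=0$, and must therefore be even. This proves part (a).

The nondegeneracy condition is needed. For $S=1$, $E=0$, isotropic $\tilde g$, and a drive along $z$, the $m=\pm1$ levels stay degenerate and split linearly in $h_z$. The condition is also mild. If the static levels are distinct modulo $\Omega$, the discriminant of $U_F$ is a nonzero analytic function of the drive amplitude, so degeneracies occur only at isolated amplitudes.

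Equation~\eqref{UTheta} also settles, for reversible drives, the dynamical cancellation problem of Ref.~\cite{cupo}. That problem asks for the static field at which $H^{\textrm{(eff)}}=(i/T)\ln U_F$ has no Zeeman term. At $\vec h=0$, Eq.~\eqref{UTheta} shows that $\Theta$ preserves each eigenspace of $U_F$. Hence $H^{\textrm{(eff)}}$ commutes with $\Theta$, and its Zeeman term is exactly zero. A different starting time conjugates $H^{\textrm{(eff)}}$ by a unitary that need not commute with $\Theta$. The offsets of a few mT reported in Ref.~\cite{cupo} for linear polarization are thus absent when the period starts at $t_0$.

\subsection{Irreversible Drives Destroy Clock Transitions}

The central step concerns a scalar waveform and a single field component.

\begin{lemma}
\label{lem:scalar}
Let $f$ be real, bounded, measurable, and $T$-periodic, and let
\begin{equation}
H(t)=\HZ+[\lambda f(t)+h]\,s_z .
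\end{equation}
Consider the identity
\begin{equation}
\partial_h\Tr U_F\big|_{h=0}=0\quad\textrm{for all }\HZ\textrm{ and }\lambda .
\label{identity}
\end{equation}
The waveform $f$ is reversible if either (i) $f$ is real-analytic and Eq.~\eqref{identity} holds for one integer $S\geq1$, or (ii) Eq.~\eqref{identity} holds for infinitely many integers $S$.
\end{lemma}

Cases (i) and (ii) are proved in Appendices~\ref{app:analytic} and~\ref{app:bounded}. In case (i) we continue $\lambda$ and $\HZ$ to large imaginary values, where the trace is dominated by the peaks of $|f|$. The leading order shows that $f$ is either reversible or antiperiodic, meaning $f(t+\tau)=-f(t)$ for some $\tau$. A two-level model could not exclude the second option, because antiperiodicity does protect the levels of $E\sigma_x+(f+h)\sigma_z$. We exclude it using processes that pass through all three states $m=0,\pm1$.

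We now deduce parts (b) and (c) of Theorem~\ref{thm:main}. By Lemma~\ref{lem:trace}, it suffices to show that $\vec B(t)$ is reversible if $\vec G_S\equiv0$ for one $S$ in the analytic case, or for infinitely many $S$ in general.

Choose $\tilde g^T=\lambda\hat z\vec\ell^{\,T}$ with $\vec\ell\in\mathbb R^3$. Lemma~\ref{lem:scalar} shows that every projection $\vec\ell\cdot\vec B(t)$ is odd about some instant $t_0(\vec\ell\,)$. In particular $\vec B^{(0)}=0$. For each $k\geq1$ with $\vec B^{(k)}\neq0$, define the rational function
\begin{equation}
Q_k(\vec\ell\,)=-\frac{\vec\ell\cdot\vec B^{(k)}}{\vec\ell\cdot\vec B^{(k)*}} .
\end{equation}
For real $\vec\ell$ it equals $e^{2ik\Omega t_0(\vec\ell\,)}$ wherever it is defined.

Suppose first that at least two harmonics are present. For any two of them, $k\neq k'$, we have $Q_k^{k'}=Q_{k'}^{k}$ as rational functions. If $Q_k$ were not constant, the left side would vanish to order $k'$ on the complex plane $\vec\ell\cdot\vec B^{(k)}=0$. The order of the right side there is $0$ or $\pm k$, a contradiction. Every $Q_k$ is therefore constant, so each $\vec B^{(k)}$ is a complex multiple of a real vector. Take an $\vec\ell$ that is orthogonal to none of these countably many vectors. Then $t_0(\vec\ell\,)$ makes all the $\vec B^{(k)}e^{-ik\Omega t_0}$ imaginary, and the drive is reversible.

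Suppose instead that only harmonic $k$ is present. Take $\HZ=0$ and $\tilde g=\lambda\boldsymbol1$. For small $\vec h$ and $\lambda$ we can write $U_F=e^{-iT\vec w\cdot\vec s}$ with $\vec w$ analytic. We have $\vec w=\vec h$ at $\lambda=0$, while at $\vec h=0$ the Magnus expansion gives
\begin{equation}
\vec w=\lambda^2\vec w_2+O(\lambda^3),\qquad
\vec w_2=\frac{i\,\vec B^{(k)*}\times\vec B^{(k)}}{k\Omega}.
\end{equation}
Expanding the trace yields
\begin{equation}
\vec G_S=-T^2\Tr(s_z^2)\,\lambda^2\vec w_2+O(\lambda^3).
\end{equation}
Thus $\vec w_2=0$. The drive is a linearly polarized sinusoid, which is reversible. This completes the proof of Theorem~\ref{thm:main}.

For a linearly polarized drive there is no need to vary $\tilde g$. The set of zero-field Hamiltonians is rotation invariant, so Lemma~\ref{lem:scalar} applies directly, and the proof of Lemma~\ref{lem:trace} works with the amplitude $\lambda$ in place of $\tilde g$. Parts (b) and (c) then hold for any fixed invertible $\tilde g$, including an isotropic one, and generic $(\HZ,\lambda)$.

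The theorem also bears on implementation. Reference~\cite{cupo} proposes generating the drive by switching a magnetization back and forth with optical pulses. The resulting field is linearly polarized and ideally antiperiodic. If each switch has a fast onset and a slow tail, however, it need not be reversible. The phases of its harmonics must then be corrected to satisfy Eq.~\eqref{rev}.

\subsection{Level Slopes under Weak Irreversible Drives}

Two examples for $S=1$ show the size of the effect. Let $|x\rangle,|y\rangle,|z\rangle$ be the eigenstates of the traceless $\HZ$, with $s_i|i\rangle=0$ and
\begin{equation}
E_x=\tfrac13D-E,\quad E_y=\tfrac13D+E,\quad E_z=-\tfrac23D .
\end{equation}
We write $E_{ij}=E_i-E_j$ and assume that these three levels are distinct modulo $\Omega$. Both formulas below are derived in Appendix~\ref{app:weak}.

First take the linearly polarized coupling $[f_1\cos\Omega t+f_2\cos(2\Omega t+\varphi)]s_z$. To leading order in the amplitudes,
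\begin{equation}
\frac{\partial\epsilon_y}{\partial h_z}=-\frac{\partial\epsilon_x}{\partial h_z}
=-\frac{3Ef_1^2f_2\cos\varphi}{2(\Omega^2-4E^2)(\Omega^2-E^2)} .
\label{twotone}
\end{equation}
A second harmonic therefore tilts the levels at first order in $f_2$, unless its phase makes the drive reversible.

Next take the elliptical coupling $\lambda(\vec Pe^{-i\Omega t}+\textrm{c.c.})\cdot\vec s$, with the real helicity vector $\vec\chi=i\vec P\times\vec P^*$. At $\vec h=0$,
\begin{equation}
\frac{\partial\epsilon_x}{\partial h_x}
=-\frac{6\lambda^2\Omega E_x\chi_x}{(\Omega^2-E_{xy}^2)(\Omega^2-E_{xz}^2)}+O(\lambda^4),
\label{ellipse}
\end{equation}
and cyclically for $y$ and $z$.

If $E_x\chi_x\neq0$, no small static field can cancel this slope. Let $\vec h_\perp=(h_y,h_z)$. Without the drive,
\begin{equation}
\epsilon_x=E_x+\frac{h_y^2}{E_{xz}}+\frac{h_z^2}{E_{xy}}+O(|\vec h|\,h_\perp^2).
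\end{equation}
The drive adds an analytic correction that is even in $\lambda$. Stationarity in $h_y$ and $h_z$ therefore requires $h_\perp=O(\lambda^2)$. At such a field, $\partial\epsilon_x/\partial h_x$ differs from the leading term of Eq.~\eqref{ellipse} only by $O(\lambda^2|\vec h|+\lambda^4)$. It is nonzero for all small $\vec h$ and small $\lambda\neq0$.

The three gradients sum to zero, since $\det U_F$ is independent of $\vec h$. Hence if $E_i\chi_i\neq0$ for some axis $i$, at most one level has SMFS at any small static field. This proves, for weak drives, the behavior seen numerically for circular polarization at $E/D=0.1$ in Ref.~\cite{cupo}.

\subsection{Accessible Range of Clock Transition Gaps}

Since the protecting drives are the reversible ones, we can ask how far they move the levels. The answer is a version of the majorization bounds of Hamiltonian simulation \cite{khaneja,wocjan,childs}. Reversibility is what makes those bounds apply to quasienergies. Let $\Pi$ be the convex hull of all permutations of the vector of eigenvalues $E_n$ of $\HZ$.

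\begin{theorem}
\label{thm:range}
For a reversible drive, the quasienergies at $\vec B_s=0$ have representatives that form a point of $\Pi$. For $S=1$, invertible $\tilde g$, and any fixed $\Omega$, the spectra produced by reversible drives with finitely many harmonics are dense in $\Pi$.
\end{theorem}

Set $t_0=0$, and let $R(t)$ be the propagator of the drive term alone. By Eq.~\eqref{rev}, $R(-t)$ and $R(t)$ solve the same initial value problem. Thus $R(T/2)=R(-T/2)$, which gives $R(T)=\boldsymbol1$.

Now replace $\HZ$ by $\kappa\HZ$ with $0\leq\kappa\leq1$, so that $U_F=\boldsymbol1$ at $\kappa=0$. An analytic one-parameter family of unitary matrices has analytic eigenvalues and eigenprojections \cite{kato}. We may therefore choose analytic $\epsilon_n(\kappa)$ with $\epsilon_n(0)=0$. First-order perturbation theory gives
\begin{equation}
\epsilon_n(1)=\int_0^1\! d\kappa\int_0^T\!\frac{dt}{T}\,
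\langle\psi_n(t;\kappa)|\HZ|\psi_n(t;\kappa)\rangle ,
\end{equation}
where the Floquet solutions $\psi_n$ form an orthonormal basis at each $t$ and $\kappa$. By Schur's theorem, the diagonal of $\HZ$ in any orthonormal basis lies in $\Pi$. Convexity proves the first claim.

For the second claim, recall that spin-1 rotations act on $|x\rangle,|y\rangle,|z\rangle$ as real rotation matrices. Each permutation $\pi$ of the three levels is therefore produced by a rotation $R_\pi$. Given convex weights $q_\pi$, use short pulses in the first half period to hold $R(t)$ at each $R_\pi$ for a time $q_\pi T/2$, and extend the field as an odd function. The operators $R_\pi^\dagger\HZ R_\pi$ are all diagonal. As the pulses shorten,
\begin{equation}
U_F\to\exp\Big(-iT\sum_\pi q_\pi R_\pi^\dagger\HZ R_\pi\Big).
\end{equation}
Finally, an odd field can be approximated in $L^1$ by finite sine series, and $U_F$ is continuous in that norm. This proves the theorem.

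When $\Omega$ exceeds the width of the static spectrum, the interval $[\min E_n,\max E_n]$ is disjoint from its replicas. Levels followed continuously from zero amplitude can then never leave it. For $S=1$ and $0\leq E\leq D/3$, no gap can exceed $D+E$. This limit was observed in Ref.~\cite{cupo} for linearly polarized sinusoids, and Theorem~\ref{thm:range} shows that no reversible waveform can pass it. Within $\Pi$, the two effective zero-field splitting parameters can be set independently to any desired accuracy, provided the amplitude is not restricted.


\section{Conclusions and Outlook}
\label{sec:conc}

We have classified the real-analytic periodic fields that preserve the clock transitions of a generic integer-spin molecule. They are exactly the fields that are odd about some instant. This class contains the linearly polarized sinusoids of Ref.~\cite{cupo} as well as fully three-dimensional waveforms, and it excludes most linearly polarized drives with several harmonics. For waveform design the rule is simple: optimize over sine series with a common time origin. SMFS of nondegenerate levels is then automatic, and Theorem~\ref{thm:range} tells in advance which $S=1$ spectra can be approached.

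Three questions remain open. First, for waveforms that are not analytic we have proved necessity only at sufficiently large $S$. Second, for general three-dimensional drives our proof varies $\tilde g$, and we have not shown that an exactly isotropic $\tilde g$ suffices. Third, Theorem~\ref{thm:main} fixes the field before the molecule is chosen. It does not exclude sweet spots obtained by tuning an irreversible drive or a bias to one molecule, and we have ruled out a compensating bias only for the weak elliptical drives of Sec.~\ref{sec:results}C. A classification of such tuned operating points would complete the picture.


\appendix

\section{Proof of the Trace Criterion}
\label{app:trace}

In a basis of $\Theta$-invariant vectors, the zero-field Hamiltonians are the real symmetric matrices, and their complex extensions are the complex symmetric matrices. Let $p_*=(H_*,0)$, where $H_*$ is real and diagonal with distinct entries of modulus less than $\Omega/2$. The discriminant of the characteristic polynomial of $U_F$ at $\vec h=0$ is entire in $p$ and nonzero at $p_*$. Its real zero set therefore has measure zero, which proves the first claim. The set $X$ of complex $p$ where it is nonzero is connected.

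On $X$ define the locally analytic vectors $\vec Y_n=\partial_{\vec h}\ln z_n|_{\vec h=0}=-iT\partial_{\vec h}\epsilon_n$. Since $\det U_F=e^{-iT\Tr\HZ}$,
\begin{equation}
\sum_n\vec Y_n=0,\qquad \vec G_S=\sum_nz_n\vec Y_n .
\label{sumY}
\end{equation}

Loops in $X$ based at $p_*$ permute the eigenvalues in every possible way. To see this, keep $\tilde g=0$ and exchange two diagonal entries of $H_*$ along a complex path on which all entries remain distinct and of modulus less than $\Omega/2$. Then return to $H_*$ by conjugating with a continuous real rotation in the corresponding plane, which leaves the eigenvalues fixed. This loop transposes two eigenvalues.

Suppose that $\vec Y_n$, or $\vec Y_n-\vec Y_{n'}$, vanishes identically near some point of $X$. Continue this identity to $p_*$ and around the loops just described. All the $\vec Y_n$ are then equal, and Eq.~\eqref{sumY} gives $\vec G_S\equiv0$.

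Hence if $\vec G_S\not\equiv0$, none of these functions vanishes identically near any real point of $X$. Their real zero sets are closed in $X$ and have measure zero. This proves Lemma~\ref{lem:trace}.


\section{Necessity for Real-Analytic Waveforms}
\label{app:analytic}

We prove Lemma~\ref{lem:scalar}(i). For $\HZ=0$ the trace is $\sum_me^{-imT(\lambda\bar f+h)}$, where $\bar f$ is the mean of $f$. Equation~\eqref{identity} forces $\bar f=0$. The zero waveform is reversible, so we may assume that $f$ is not constant.

Choose $\HZ$ to act only within the states $m=0,\pm1$. The other states contribute a term to the trace that is even in $h$. It is therefore enough to treat $S=1$. By analyticity, Eq.~\eqref{identity} holds for complex $\HZ$ and $\lambda$.

\subsection{Peaks of the Waveform}

Regard time as a circle of length $T$, and let $M=\max|f|$. For $v$ slightly below $M$, the set $|f|>v$ consists of finitely many intervals $(t_j^-,t_j^+)$, one around each point where $|f|=M$. We call them \textit{peaks}. Let $\sigma_j=\pm1$ be the sign of $f$ on peak $j$, and define
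\begin{gather}
A_j=\int_{t_j^-}^{t_j^+}(|f|-v)\,dt,\qquad L_j=t_j^+-t_j^-,\\
a_j=|f'(t_j^-)|,\quad c_j=|f'(t_j^+)|,\quad w_j=(a_jc_j)^{-1/2}.
\end{gather}
The zeros of $f'$ are isolated, so $a_j,c_j>0$ for $v$ close to $M$, and all these quantities are analytic in $v$. They satisfy
\begin{equation}
\frac{dt_j^-}{dv}=\frac1{a_j},\qquad
\frac{dt_j^+}{dv}=-\frac1{c_j},\qquad
\frac{dA_j}{dv}=-L_j .
\label{dv}
\end{equation}

Restrict $v$ to an open interval $V$, as close to $M$ as needed below, on which each difference $A_i-A_j$ and $w_i-w_j$ vanishes either identically or nowhere. The \textit{top} peaks are those of largest area $A=\max_jA_j$. Let $N$ be their number. By Eq.~\eqref{dv} they share the same width $L$ and the same value of $1/a_j+1/c_j$. Group them into \textit{classes} of equal $w_j$.

For two peaks $i,j$ in one class, the pairs $(1/a_i,1/c_i)$ and $(1/a_j,1/c_j)$ have the same sum and the same product. Thus $(a_i-a_j)(a_i-c_j)=0$ on $V$, and one of the two factors vanishes identically. A similar use of two invariants appears in the semiclassical reconstruction of a potential well \cite{cdv}.

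If $a_i\equiv a_j$, Eq.~\eqref{dv} shows that $t_j^--t_i^-$ is a constant $\tau$. If $a_i\equiv c_j$, it shows that $t_j^++t_i^-$ is a constant $\tau$. Letting $t=t_i^-(v)$ vary, we find, respectively,
\begin{align}
\sigma_jf(t+\tau)&=\sigma_if(t),\label{transl}\\
\textrm{or}\qquad\sigma_jf(\tau-t)&=\sigma_if(t).\label{refl}
\end{align}
The relation holds on an interval and hence, by analyticity, for all $t$.

\subsection{Path Expansion of the Trace}

Fix $v\in V$. In the basis $m=+1,0,-1$, choose the complex parameters so that
\begin{equation}
-iH(t)=
\begin{bmatrix}
\Lambda(f-v)+\eta & 1 & 0\\
\xi & 0 & -1\\
-\xi\beta & -\xi & -\Lambda(f+v)-\eta
\end{bmatrix},
\end{equation}
where $\Lambda=-i\lambda$ is real and large, and $\eta=-ih$. The part that contains neither $f$ nor $\eta$ obeys Eq.~\eqref{even}. By hypothesis, $\partial_\eta\Tr U_F=0$ at $\eta=0$ for all $\xi$, $\beta$, and $\Lambda$.

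The Dyson expansion in the off-diagonal entries writes $\Tr U_F$ as a sum over periodic paths $m(t)$, integrated over their jump times. Each nonconstant path consists of disjoint \textit{excursions} from $m=0$. A \textit{simple} excursion $0\to\pm1\to0$ carries a factor $\xi$. A \textit{mixed} excursion $0\to+1\to-1\to0$ carries a factor $\xi\beta$. There are no others. Each excursion also carries the weight
\begin{equation}
\exp\Big[\Lambda\int(mf-v)\,dt+\eta\int m\,dt\Big],
\end{equation}
with both integrals taken over its duration. We call the first integral its \textit{action}.

The action is at most the integral of $|f|-v$ over the same arc. If the arc contains a whole gap between consecutive peaks, this bound is negative for $v$ close to $M$. Indeed, the integral over each gap tends to a negative limit as $v\to M$, while all $A_j\to0$. Any other arc meets at most one peak. Hence the action is at most $A$. Equality requires the arc to be a top peak $j$, with $m=\sigma_j$ almost everywhere on it.

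Enlarge all top peaks by the same small amount on both sides, obtaining disjoint intervals $I_j$ on which $\sigma_jf>0$. With all times in $I_j$, define
\begin{align}
W_j(\eta)&=\int_{t_1<t_2}\!\!dt_1dt_2\;
e^{\int_{t_1}^{t_2}[\Lambda(|f|-v)+\sigma_j\eta]\,dt},\\
C_j(\eta)&=\int_{t_1<t_2<t_3}\!\!dt_1dt_2dt_3\;
e^{\int_{t_1}^{t_2}[\Lambda(f-v)+\eta]\,dt}\notag\\
&\hspace{6em}\times e^{-\int_{t_2}^{t_3}[\Lambda(f+v)+\eta]\,dt},
\end{align}
and set
\begin{equation}
Z(\xi,\beta,\eta)=\prod_{j=1}^N\big[1+\xi W_j(\eta)+\xi\beta C_j(\eta)\big].
\end{equation}

Let $1\leq k\leq N$ and $q\in\{0,1\}$. The coefficient of $\xi^k\beta^q$ in $\Tr U_F$ is an integral over $k$ disjoint excursions, $q$ of them mixed. Its total action reaches the maximum $kA$ only when they occupy $k$ distinct top peaks. The same coefficient of $Z$ is exactly the contribution of a neighborhood of these maximizers. The closure of the remaining domain is compact and contains no maximizer. Thus, for some $\delta>0$,
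\begin{equation}
[\xi^k\beta^q]\,(\Tr U_F-Z)=O\big(e^{\Lambda(kA-\delta)}\big).
\end{equation}
The bound is uniform for complex $|\eta|\leq1$, so Cauchy's estimate extends it to the $\eta$ derivative at zero.

Now put $\xi=y\Lambda e^{-\Lambda A}/2\pi$ with $y>0$ fixed. Since $Z$ has degree $N$ in $\xi$ and constant term $1$, the hypothesis gives
\begin{equation}
\partial_\eta Z=O(e^{-\delta\Lambda/2}),\qquad
\partial_\beta\partial_\eta Z=O(e^{-\delta\Lambda/2})
\label{small}
\end{equation}
at $\beta=\eta=0$.

\subsection{Simple Excursions}

The action in $W_j$ has a unique interior maximum, with Hessian $\textrm{diag}(-a_j,-c_j)$. Laplace's method gives, uniformly for $|\eta|\leq1$,
\begin{equation}
\xi W_j(\eta)=y\,w_j\,e^{\sigma_j\eta L}\,[1+O(\Lambda^{-1})].
\label{laplace}
\end{equation}
At $\beta=\eta=0$, $Z$ therefore has a positive limit. The first relation in Eq.~\eqref{small} becomes
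\begin{equation}
\sum_{j=1}^N\frac{\sigma_jw_j}{1+yw_j}=0\qquad\textrm{for all }y>0.
\end{equation}
Different classes give different poles in $y$. Each class $\mathcal C$ must therefore contain equally many positive and negative peaks, say $n_{\mathcal C}\geq1$ of each.

Assume from now on that $f$ is \textit{not} reversible. For two peaks of opposite sign in one class, Eq.~\eqref{refl} would be reversibility. So Eq.~\eqref{transl} holds, and for some $\tau_0$
\begin{equation}
f(t+\tau_0)=-f(t).
\label{anti}
\end{equation}
It follows that $f$ is not even about any instant. Indeed, $f(\tau-t)=f(t)$ together with Eq.~\eqref{anti} would give $f(\tau+\tau_0-t)=-f(t)$.

Equation~\eqref{refl} is now excluded for every pair of peaks in a class. Within a class, the restrictions of $|f|$ to the intervals $I_j$ are therefore translates of one another, with common values $a$, $c$, and $w$. In particular, there is a single function $W$ for the class such that $W_j(\eta)=W(\sigma_j\eta)$ exactly.

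\subsection{Mixed Excursions}

For the positive and negative peaks of a class, define $\rho_\pm$ by
\begin{equation}
C_+(\eta)=W(\eta)\rho_+(\eta),\quad C_-(\eta)=W(-\eta)\rho_-(-\eta).
\end{equation}
We claim that, uniformly for complex $|\eta|\leq1$,
\begin{align}
\rho_+(\eta)&=\frac1{2v\Lambda}+\frac{c}{4v^3\Lambda^2}+O(\Lambda^{-3}),\label{rhop}\\
\rho_-(\eta)&=\frac1{2v\Lambda}+\frac{a}{4v^3\Lambda^2}+O(\Lambda^{-3}).\label{rhom}
\end{align}
The reason for the difference is that a mixed excursion briefly visits the unfavorable state at the \textit{end} of a positive peak, but at the \textit{start} of a negative one.

To prove Eq.~\eqref{rhop}, take a positive peak and put $\Xi(t)=\Lambda\int^t(f-v)\,dt'+\eta t$. Change variables to $u=t_3-t_2$ and $t=t_2-u$. The exponent in $C_+$ becomes
\begin{multline}
\big[\Xi(t)-\Xi(t_1)\big]-2v\Lambda u\\
-\big[\Xi(t)-2\Xi(t+u)+\Xi(t+2u)\big].
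\label{exponent}
\end{multline}
The first bracket is the exponent in $W$. The second is independent of $\eta$ and equals $\Lambda[f'(t)u^2+O(u^3)]$.

The unique maximizer of the action is $(t_1,t,u)=(t^-,t^+,0)$. Up to an exponentially small relative error, we may restrict to a small product neighborhood of it with $u\geq0$. There the second bracket has modulus at most $v\Lambda u$. The last two terms of Eq.~\eqref{exponent} then contribute the factor
\begin{equation}
e^{-2v\Lambda u}\big[1-\Lambda f'(t)u^2\big]
+O\big((\Lambda u^3+\Lambda^2u^4)e^{-v\Lambda u}\big).
\end{equation}
Its integral over $u$ is
\begin{equation}
\frac1{2v\Lambda}-\frac{f'(t)}{4v^3\Lambda^2}+O(\Lambda^{-3}).
\end{equation}
It remains to average this against the integrand of $W$. By Eq.~\eqref{laplace}, the integral of the modulus of that integrand is $O(|W|)$, so the error term keeps its order. Laplace's method replaces $f'(t)$ by $-c+O(\Lambda^{-1})$, which proves Eq.~\eqref{rhop}.

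Reflecting time and changing the sign of $\eta$ turns $C_-$ into $C_+$ for the mirror image of the peak. This leaves $W$ unchanged and exchanges $a$ with $c$, which proves Eq.~\eqref{rhom}. The displayed terms do not depend on $\eta$, so Cauchy's estimate also gives $\rho_\pm'(0)=O(\Lambda^{-3})$.

For each class let $\Phi(\eta)=\xi W(\eta)/[1+\xi W(\eta)]$. At $\beta=0$, the function $Z$ is exactly even in $\eta$, and
\begin{equation}
\frac{\partial_\beta Z}{Z}=\sum_{\mathcal C}n_{\mathcal C}
\big[\Phi(\eta)\rho_+(\eta)+\Phi(-\eta)\rho_-(-\eta)\big].
\end{equation}
Differentiating at $\eta=0$ gives
\begin{equation}
\frac{\partial_\beta\partial_\eta Z}{Z}=\sum_{\mathcal C}n_{\mathcal C}
\big[\Phi'(\rho_+-\rho_-)+\Phi(\rho_+'-\rho_-')\big].
\end{equation}
By Eq.~\eqref{laplace}, $\Phi(0)$ is bounded and $\Phi'(0)\to Lyw/(1+yw)^2$. Multiply by $4v^3\Lambda^2$, let $\Lambda\to\infty$, and use the second relation in Eq.~\eqref{small}. The result is
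\begin{equation}
\sum_{\mathcal C}n_{\mathcal C}\,\frac{(c_{\mathcal C}-a_{\mathcal C})\,w_{\mathcal C}}{(1+yw_{\mathcal C})^2}=0
\qquad\textrm{for all }y>0.
\end{equation}
The poles are distinct, so $a_{\mathcal C}=c_{\mathcal C}$ for every class.

This holds for every $v\in V$. By Eq.~\eqref{dv}, the sum $t_j^-+t_j^+$ is then a constant $\tau$ for any top peak, and analyticity gives $f(\tau-t)=f(t)$. We showed above that $f$ is not even about any instant. This contradiction proves that $f$ is reversible.


\section{Necessity for General Bounded Waveforms}
\label{app:bounded}

We prove Lemma~\ref{lem:scalar}(ii). The last step uses the classical idea that correlations of all orders determine a function up to translation \cite{adler}.

As before $\bar f=0$, so $F(t)=\int_0^tf\,dt'$ is continuous and periodic. Put $F^R(t)=F(-t)$. Take any $k\geq3$ and integers $0<m_1<\dots<m_k$, with $m_{k+1}=m_1$. Choose an $S\geq m_k$ for which Eq.~\eqref{identity} holds.

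Give the states $\pm m_j$ the energy $E_j$. Let the only off-diagonal entries be an amplitude $\kappa_j$ for the jump $m_j\to m_{j+1}$ and the partner required by Eq.~\eqref{even}, namely $(-1)^{m_j+m_{j+1}}\kappa_j$ for the jump $-m_{j+1}\to-m_j$. These signs multiply to $+1$ around the cycle.

The coefficient of $\kappa_1\cdots\kappa_k$ in $\Tr U_F$ comes from paths that go once around the positive cycle, or once around the negative cycle in reverse order. Let $\tau_j\geq0$ be the time spent in $\pm m_j$, with $\sum_j\tau_j=T$. Put $\theta_0=0$, $\theta_j=\tau_1+\dots+\tau_j$, and $\mu=\sum_jm_j\tau_j>0$. The coefficient is
\begin{equation}
(-i)^k\!\int d^{k-1}\tau\;e^{-i\sum_jE_j\tau_j}\big[e^{-ih\mu}J_F+e^{ih\mu}J_{F^R}\big],
\end{equation}
where
\begin{equation}
J_F=\int_0^T\!dt\;e^{-i\lambda\sum_jm_j[F(t+\theta_j)-F(t+\theta_{j-1})]} .
\end{equation}
Its $h$ derivative at zero vanishes for all $E_j$. Uniqueness of the Fourier transform and continuity in the $\tau_j$ give $J_F=J_{F^R}$.

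Expand this equality in $\lambda$. Each order is a polynomial identity in $(m_1,\dots,m_k)$ that holds for all increasing positive integers, and therefore holds identically. For $t$ uniform on the circle, the increments of $F$ and those of $F^R$ thus have the same joint moments. They are bounded, so they have the same joint distribution and the same support.

Each support is the image of the circle under a continuous map. Taking $\theta_j=jT/k$, we can therefore find a $t_k$ with
\begin{equation}
F(\theta_j)-F(0)=F^R(t_k+\theta_j)-F^R(t_k)\quad\textrm{for all }j.
\end{equation}
Let $k\to\infty$ along a subsequence with $t_k\to t_*$. Uniform continuity gives $F(t)=F(-t_*-t)+\textrm{const}$. Differentiating, $f(t)=-f(-t_*-t)$ almost everywhere, so $f$ is reversible.


\section{Weak-Drive Expansions}
\label{app:weak}

\textit{Two-tone drive.} On the states $m=\pm1$ the Hamiltonian is $D/3+E\sigma_x+(f+h_z)\sigma_z$. The Bloch vector $\vec r$ of a Floquet state is periodic, and at $h_z=0$ it obeys
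\begin{equation}
\dot r_x=-2fr_y,\quad \dot r_y=2fr_x-2Er_z,\quad \dot r_z=2Er_y .
\end{equation}
By the Hellmann-Feynman theorem, the slope of the level is the time average $\overline{r_z}$. Let $F$ be the zero-mean antiderivative of $f$. Averaging the second equation and integrating by parts twice gives
\begin{equation}
E\,\overline{r_z}=\overline{fr_x}=-\frac{\overline{F^2\ddot r_z}}{2E}.
\end{equation}
For level $y$ we have $r_x=1+O(f^2)$, so $\ddot r_z=4Ef-4E^2r_z$ to first order. Harmonic $k$ of the first-order solution $r_z^{(1)}$ is that of $f$ multiplied by $4E/(4E^2-k^2\Omega^2)$. Since $\overline{F^2f}=0$, the leading term is
\begin{align}
\overline{r_z}&=2\,\overline{F^2r_z^{(1)}}\notag\\
&=\frac{2Ef_1^2f_2\cos\varphi}{\Omega^2}
\left[\frac1{4E^2-\Omega^2}-\frac1{4E^2-4\Omega^2}\right].
\end{align}
This is Eq.~\eqref{twotone}.

\textit{Elliptical drive.} Use $\langle i|s_k|j\rangle=-i\varepsilon_{kij}$ and take $\vec h=h_x\hat x$. The state $|x\rangle$ remains a static eigenstate with energy $E_x$, and
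\begin{equation}
(\vec P\cdot\vec s\,)|x\rangle=iP_z|y\rangle-iP_y|z\rangle .
\end{equation}
The shift at order $\lambda^2$ is the expectation value of $(E_x+\Omega-H_{\textrm{static}})^{-1}$ in this vector, plus the same expression with $\vec P\to\vec P^*$ and $\Omega\to-\Omega$. Since $\langle y|s_x|z\rangle=-i$, its derivative at $h_x=0$ is
\begin{equation}
\frac{\chi_x}{(E_{xy}+\Omega)(E_{xz}+\Omega)}-\frac{\chi_x}{(E_{xy}-\Omega)(E_{xz}-\Omega)} .
\end{equation}
Using $E_{xy}+E_{xz}=3E_x$ gives Eq.~\eqref{ellipse}. Odd orders in $\lambda$ are absent because $\lambda\to-\lambda$ is a shift by half a period.


\end{document}
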